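# A short proof of Oh's small cap decoupling theorem for the moment curve

Claude

*Autonomous unpublished manuscript*

## 1. The theorem, earlier work, and what is new

Let $n\ge3$, $\gamma_d(t)=(t,\dots,t^d)$ and $\gamma=\gamma_n$. For $f\in L^1[0,1]$ and an interval $I\subset[0,1]$, put
$$E_If(x)=\int_I f(t)e^{ix\cdot\gamma(t)}\,dt,\qquad x\in\mathbb R^n.$$
Set
$$r=\lceil n/2\rceil,\qquad s=\lfloor n/2\rfloor,\qquad p_n=r(r+1)+s(s+1).$$
Thus $p_{2k}=2k(k+1)$ and $p_{2k+1}=2(k+1)^2$, as in [Oh].

**Theorem (Oh).** *Let $2\le p\le p_n$, $\epsilon>0$, $0<\delta\le1$, $c\in\mathbb R^n$ and $w(x)=(1+\delta^r|x-c|)^{-100n}$. Then*
$$\|E_{[0,1]}f\|_{L^p(w)}\le C_{n,p,\epsilon}\,\delta^{-(\frac12-\frac1p)-\epsilon}\Big(\sum_\theta\|E_\theta f\|_{L^p(w)}^p\Big)^{1/p},$$
*where $\theta$ runs over the intervals $[j\delta,(j+1)\delta]\cap[0,1]$.*

**Earlier work.** The bilinear method and the case $n=4$ are due to Bourgain [B] and Bourgain–Demeter [BD2]. Further small cap results in dimensions two and three appear in [DGW] and [GM]. The only proof for all $n$ that I know is Oh's, although I could not search the literature.

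After a broad–narrow reduction, Oh converts a product of two extension operators into the extension operator of a surface, by a nonlinear change of variables. He finds a normal form for this surface using Newton's identities, higher-order chain rules and generalized Vandermonde determinants. He then iterates the Guo–Zorin-Kranich decoupling theorem for two-dimensional moment manifolds [GZ]. He also uses the Bourgain–Demeter–Guth theorem for curves [BDG].

**What is new.** We prove the full theorem without the surface, the change of variables, the normal form, or [GZ]. We split $p=\alpha+\beta$, with $\alpha\le r(r+1)$ and $\beta\le s(s+1)$, and study the correlation of $|E_If|^\alpha$ with $|E_Jf|^\beta$. The two factors are locally constant along complementary subspaces, so their correlation is locally constant in every direction (Lemma 3). This lets us decouple each factor separately. Odd and even $n$ are treated together.

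The only non-elementary input is [BDG] in dimensions $r$ and $s$. Applied directly at radius $\delta^{-r}$, it gives only $p\le r(r+1)$, roughly half the required range. The passage to $p_n$ is proved in full below.

**Borrowed ideas.** Combining unequal exponents, transverse osculating spaces and lower-degree decoupling is an idea from Guo–Li–Yung–Zorin-Kranich [GLYZ], who were inspired by Wooley's efficient congruencing. As in [Oh], we use an iteration over scales in the style of Pramanik–Seeger [PS] and a form of the Bourgain–Guth broad–narrow argument [BG].

## 2. Standard tools

Implicit constants depend only on $n,p,\epsilon$. Fix a power of two $K=K(n,\epsilon)$ with $K\ge2^r$ and $K^\epsilon\ge4$.

We may assume that $\delta$ is a power of two. Otherwise, choose $\lambda\in(1,2)$ with $\delta/\lambda$ a power of two, extend $f$ by zero, and substitute $t=\lambda t'$, $x_j'=\lambda^jx_j$. The weight changes by a bounded factor. From now on, all subintervals of $[0,1]$ and their lengths are dyadic. We write $\mathcal P_\tau(I)$ for the partition of $I$ into intervals of length $\tau$.

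The *spectrum* of a function is the support of its distributional Fourier transform, normalized so that $E_If$ has spectrum in $\gamma(I)$. For bounded functions with compact spectrum, the spectrum of a product lies in the sum of the spectra. Freezing some variables gives a function whose spectrum lies in the corresponding projection of the original spectrum.

We use the following standard form of decoupling for the moment curve.

**Theorem A ([BDG]; [BD1] for $d=2$).** *Let $d\ge1$, $2\le q\le d(d+1)$ and $C_0,\epsilon>0$. For each $\theta\in\mathcal P_{1/M}([0,1])$, let $h_\theta\in L^q(\mathbb R^d)$ have spectrum within distance $C_0M^{-d}$ of $\gamma_d(\theta)$. Then*
$$\Big\|\sum_\theta h_\theta\Big\|_q^q\le C_{d,q,C_0,\epsilon}\,M^{q/2-1+\epsilon}\sum_\theta\|h_\theta\|_q^q.$$

This is $\ell^2$ decoupling followed by Hölder's inequality. See also [GLYZ] for the Fourier-support formulation. For $d=1$ it follows from Plancherel's theorem.

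**Rescaling.** If $[a,a+\sigma]\subset[0,1]$ and $d\le n$, the binomial theorem gives
$$\gamma_d(a+\sigma t)=\gamma_d(a)+L\gamma_d(t),\qquad \|L^{-1}\|\le A\sigma^{-d},\tag{1}$$
with $A=A(n)\ge1$. Indeed, $L$ is a unitriangular matrix with bounded entries times $\operatorname{diag}(\sigma,\dots,\sigma^d)$.

**Weights.** For each $\lambda>0$ there is a function $\phi_\lambda\asymp(1+|x|)^{-\lambda}$ with spectrum in the unit ball. To obtain it, convolve $(1+|x|)^{-\lambda}$ with a nonzero, nonnegative Schwartz function with spectrum in that ball.

Call $(F_I)$ a *$\delta$-family* if $F_I=\psi E_If$ for all $I$, where $f\in L^1[0,1]$ and $\psi\in L^p\cap L^\infty(\mathbb R^n)$ has spectrum in $\{|\xi|\le A\delta^r\}$. The choice
$$\psi(x)=\phi_{100n/p}(\delta^r(x-c))\tag{2}$$
has $\psi^p\asymp w$. Since $\epsilon$ is arbitrary, it suffices to prove, for this choice, that
$$\|F_{[0,1]}\|_p^p\lesssim\delta^{-(p/2-1)-O(\epsilon)}\sum_{|\theta|=\delta}\|F_\theta\|_p^p.\tag{3}$$

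We also use the even kernels $\omega_\eta(x)=\eta^n(1+\eta|x|)^{-n-1}$, whose integral is finite and independent of $\eta$.

**Lemma 1.** *Let $(F_I)$ be a $\delta$-family, $1\le d\le r$, $2\le q\le d(d+1)$ and $\delta\le\tau\le|I|$. Then, pointwise,*
$$|F_I|^q*\omega_{\tau^d}\lesssim(|I|/\tau)^{q/2-1+\epsilon}\sum_{I'\in\mathcal P_\tau(I)}|F_{I'}|^q*\omega_{\tau^d}.$$
*Moreover, (3) holds if $p\le r(r+1)$.*

*Proof.* Let $\Psi\in L^q\cap L^\infty$ have spectrum in $\{|\xi|\lesssim\tau^d\}$. After freezing $x_{d+1},\dots,x_n$, the function $\Psi E_{I'}f$ has spectrum within $O(\tau^d)$ of $\gamma_d(I')$. Rescaling $I$ to $[0,1]$ by (1) turns this distance into $O((\tau/|I|)^d)$. Apply Theorem A and integrate in the frozen variables:
$$\|\Psi E_If\|_q^q\lesssim(|I|/\tau)^{q/2-1+\epsilon}\sum_{I'\in\mathcal P_\tau(I)}\|\Psi E_{I'}f\|_q^q.$$
Since $\delta^r\le\tau^d$, we may take $\Psi(x)=\psi(x)\phi_{(n+1)/q}(\tau^d(y-x))$. This gives the first claim at the point $y$. For the second, take $\Psi=\psi$, $d=r$, $q=p$, $\tau=\delta$ and $I=[0,1]$. ∎

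**Lemma 2 (flat decoupling).** *For a $\delta$-family and $|I|\ge\delta$,*
$$\|F_I\|_p^p\lesssim(|I|/\delta)^{p-2}\sum_{\theta\in\mathcal P_\delta(I)}\|F_\theta\|_p^p.$$

*Proof.* Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-A-2,A+2]$. Let $T_\theta$ be the Fourier multiplier with symbol $\chi((\xi_1-t_\theta)/\delta)$, where $t_\theta$ is the left endpoint of $\theta$. Then $T_\theta F_\theta=F_\theta$. The map $(g_\theta)\mapsto\sum_{\theta\subset I}T_\theta g_\theta$ has norm $O(1)$ from $\ell^2L^2$ to $L^2$, since the symbols have bounded overlap. It has norm $O(|I|/\delta)$ from $\ell^\infty L^\infty$ to $L^\infty$. Interpolate. ∎

Since $r\ge2$, Lemma 1 covers $2\le p\le4$. We therefore assume $4\le p\le p_n$ and fix a splitting
$$p=\alpha+\beta,\qquad 2\le\alpha\le r(r+1),\qquad 2\le\beta\le s(s+1).$$

## 3. The bilinear estimate

For a $\delta$-family, define
$$H_{I,J}(y)=\int_{\mathbb R^n}|F_I(x+y)|^\alpha|F_J(x)|^\beta\,dx,\qquad B(I,J)=\sup_yH_{I,J}(y).$$
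Young's inequality for products gives
$$B(I,J)\le\|F_I\|_p^p+\|F_J\|_p^p.\tag{4}$$
By Fubini's theorem, an average of $H_{I,J}$ can be placed on either factor:
$$\begin{aligned}(H_{I,J}*\omega_\eta)(y)&=\int(|F_I|^\alpha*\omega_\eta)(x+y)\,|F_J(x)|^\beta\,dx\\&=\int|F_I(x+y)|^\alpha\,(|F_J|^\beta*\omega_\eta)(x)\,dx.\end{aligned}\tag{5}$$
The key point is that inserting such an average costs only a constant.

**Lemma 3.** *If $\operatorname{dist}(I,J)\ge1/K$ and $\eta\ge\max(|I|^{r+1},|J|^{s+1},\delta^r)$, then $H_{I,J}\lesssim H_{I,J}*\omega_\eta$ pointwise.*

*Proof.* Fix $a\in I$ and $b\in J$. The map $x\mapsto x\cdot\gamma'(t)$ identifies $\mathbb R^n$ with the polynomials of degree less than $n$. Let
$$\begin{aligned}U&=\{u:\ u\cdot\gamma'\text{ vanishes to order at least }r\text{ at }a\},\\V&=\{v:\ v\cdot\gamma'\text{ vanishes to order at least }s\text{ at }b\}.\end{aligned}$$
Then $\dim U=s$ and $\dim V=r$. A nonzero polynomial of degree less than $n$ cannot have $r+s=n$ zeros, so $U\cap V=\{0\}$. Hence $(u,v)\mapsto u-v$ is an isomorphism $U\times V\to\mathbb R^n$. Its Jacobian is $\gtrsim1$, by continuity on the compact set $\{(a,b)\in[0,1]^2:|a-b|\ge1/K\}$.

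By Taylor's theorem, $|u\cdot(\gamma(t)-\gamma(a))|\lesssim|u|\,|I|^{r+1}$ for $u\in U$ and $t\in I$. So for every $\xi$ in the spectrum of $F_I$, the orthogonal projection of $\xi-\gamma(a)$ onto $U$ has length at most $C\eta$. Take a fixed radial Schwartz function $\kappa$ on $U\cong\mathbb R^s$ whose Fourier transform is $1$ on the ball of radius $2C$. Then
$$F_I(x)=\int_UF_I(x+u)\,e^{-iu\cdot\gamma(a)}\,\eta^s\kappa(\eta u)\,du.$$
Hölder's inequality, and the same argument for $J$ and $V$, give
$$|F_I(x)|^\alpha\lesssim\int_U\frac{\eta^s|F_I(x+u)|^\alpha}{(1+\eta|u|)^{n+1}}\,du,\qquad |F_J(x)|^\beta\lesssim\int_V\frac{\eta^r|F_J(x+v)|^\beta}{(1+\eta|v|)^{n+1}}\,dv.$$
Insert both bounds in the definition of $H_{I,J}$. Since $(1+\eta|u|)(1+\eta|v|)\ge1+\eta|u-v|$, we get
$$H_{I,J}(y)\lesssim\int_U\int_VH_{I,J}(y+u-v)\,\omega_\eta(u-v)\,dv\,du\lesssim(H_{I,J}*\omega_\eta)(y).\qquad∎$$

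**Proposition 4.** *Let $(F_I)$ be a $\delta$-family with $\delta\le1/K$. Let $I_0,J_0$ have length $1/K$ and be at distance at least $1/K$. Then*
$$\int|F_{I_0}|^\alpha|F_{J_0}|^\beta\lesssim\delta^{-(p/2-1)-3\epsilon}\sum_{|\theta|=\delta}\|F_\theta\|_p^p.$$

*Proof.* Let $I\subset I_0$ and $J\subset J_0$ have length $\rho$, and suppose that
$$\max(\delta,\rho^{1+1/r})\le\tau\le\rho.\tag{6}$$

*First split $J$.* Since $s\le r$, we have $\rho^{r+1}\le\rho^{s+1}\le\tau^s$ and $\delta^r\le\tau^s$. So Lemma 3 applies to $(I,J)$ with $\eta=\tau^s$. Place the average on $|F_J|^\beta$ by (5), and apply Lemma 1 with $(d,q)=(s,\beta)$. Since $H_{I,J'}*\omega_\eta\lesssim B(I,J')$, this gives
$$B(I,J)\lesssim(\rho/\tau)^{\beta/2-1+\epsilon}\sum_{J'\in\mathcal P_\tau(J)}B(I,J').$$

*Then split $I$.* Since $s+1\ge r$, each of $\rho^{r+1}$, $\tau^{s+1}$ and $\delta^r$ is at most $\tau^r$. So Lemma 3 applies to $(I,J')$ with $\eta=\tau^r$. Place the average on $|F_I|^\alpha$, and apply Lemma 1 with $(d,q)=(r,\alpha)$:
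$$B(I,J')\lesssim(\rho/\tau)^{\alpha/2-1+\epsilon}\sum_{I'\in\mathcal P_\tau(I)}B(I',J').$$

*Iterate.* Let $S(\rho)$ be the sum of $B(I,J)$ over $I\in\mathcal P_\rho(I_0)$ and $J\in\mathcal P_\rho(J_0)$. We have shown that (6) implies
$$S(\rho)\le C(\rho/\tau)^{p/2-2+2\epsilon}S(\tau).$$
Write $\delta=2^{-\ell}$ and use the scales $2^{-k_j}$, where
$$k_0=\log_2K\ge r,\qquad k_{j+1}=\min(\ell,\ k_j+\lfloor k_j/r\rfloor).$$
Consecutive scales satisfy (6). Since $\lfloor k_j/r\rfloor\ge k_j/(2r)$, we reach $\delta$ in $O(\log\ell)$ steps. The constants multiply to $C^{O(\log\ell)}=\ell^{O(1)}\lesssim\delta^{-\epsilon}$. Therefore
$$H_{I_0,J_0}(0)\le S(1/K)\lesssim\delta^{-(p/2-2)-3\epsilon}S(\delta).$$
Finally, (4) gives $S(\delta)\le2\delta^{-1}\sum_{|\theta|=\delta}\|F_\theta\|_p^p$. ∎

## 4. Proof of the theorem

We prove (3), with $\psi$ as in (2). Consider the dyadic intervals $Q\subset[0,1]$ with $|Q|\ge\delta$. Call $Q$ *long* if $|Q|\ge K\delta^{1/2}$, and *short* otherwise. The *children* of a long $Q$ are the $K$ members of $\mathcal P_{|Q|/K}(Q)$. Define
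$$G_Q=\begin{cases}|F_Q|^p,&Q\text{ short},\\[2pt]\sum_{I,J}|F_I|^\alpha|F_J|^\beta,&Q\text{ long},\end{cases}$$
where the sum is over pairs of distinct, non-adjacent children of $Q$.

**Step 1: a pointwise bound.** We claim that
$$|F_{[0,1]}|^p\lesssim\delta^{-p\epsilon}\sum_QG_Q.\tag{7}$$
Given $x$, choose $Q$ maximizing $|Q|^{-\epsilon}|F_Q(x)|$, and put $m=|F_Q(x)|$. Then $|F_{[0,1]}(x)|\le\delta^{-\epsilon}m$. This proves (7) at $x$ if $Q$ is short or $m=0$.

Otherwise, maximality gives $|F_I(x)|\le K^{-\epsilon}m\le m/4$ for every child $I$. At least three children satisfy $|F_I(x)|\ge m/(2K)$, since if not,
$$m\le\sum_I|F_I(x)|<2\cdot\frac m4+K\cdot\frac m{2K}=m.$$
Two of these three are non-adjacent. Hence $m^p\le(2K)^pG_Q(x)$, which proves (7).

**Step 2: integrating each term.** We claim that
$$\int G_Q\lesssim\delta^{-(p/2-1)-3\epsilon}\sum_{\theta\in\mathcal P_\delta(Q)}\|F_\theta\|_p^p.\tag{8}$$
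For short $Q$ this follows from Lemma 2, because $|Q|/\delta<K\delta^{-1/2}$.

Let $Q=[a,a+\sigma]$ be long, and put $\tilde\delta=\delta/\sigma^2\le1/K$. Take $L$ from (1) with $d=n$, and set
$$\tilde f(t)=\sigma f(a+\sigma t),\qquad\tilde\psi=\psi\circ(L^T)^{-1},\qquad\tilde F_I=\tilde\psi E_I\tilde f.$$
Then $|F_{a+\sigma I}(x)|=|\tilde F_I(L^Tx)|$. Because $n\le2r$, the spectrum of $\tilde\psi$ lies in the ball about the origin of radius
$$A\sigma^{-n}\delta^r\le A\tilde\delta^{\,r}.$$
So $(\tilde F_I)$ is a $\tilde\delta$-family. Apply Proposition 4 to each pair of children and change variables back. Intervals of length $\tilde\delta$ become intervals of length $\delta/\sigma$, so
$$\int G_Q\lesssim\sigma^{p-2}\,\delta^{-(p/2-1)-3\epsilon}\sum_{I\in\mathcal P_{\delta/\sigma}(Q)}\|F_I\|_p^p.$$
By Lemma 2, splitting these intervals into intervals of length $\delta$ costs $O(\sigma^{-(p-2)})$. The powers of $\sigma$ cancel, which proves (8).

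**Step 3: summing.** Each $\theta$ lies in exactly $1+\log_2(1/\delta)\lesssim\delta^{-\epsilon}$ intervals $Q$. Thus (7) and (8) give
$$\|F_{[0,1]}\|_p^p\lesssim\delta^{-(p/2-1)-(p+4)\epsilon}\sum_{|\theta|=\delta}\|F_\theta\|_p^p.$$
This is (3), and the theorem follows for every $n\ge3$ and $2\le p\le p_n$. ∎

## References

Bibliographic details are from memory.

- **[B]** J. Bourgain, *Decoupling, exponential sums and the Riemann zeta function*, J. Amer. Math. Soc. 30 (2017).
- **[BD1]** J. Bourgain, C. Demeter, *The proof of the $\ell^2$ decoupling conjecture*, Ann. of Math. 182 (2015).
- **[BD2]** J. Bourgain, C. Demeter, *Decouplings for surfaces in $\mathbb R^4$*, J. Funct. Anal. 270 (2016).
- **[BDG]** J. Bourgain, C. Demeter, L. Guth, *Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three*, Ann. of Math. 184 (2016).
- **[BG]** J. Bourgain, L. Guth, *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. 21 (2011).
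- **[DGW]** C. Demeter, L. Guth, H. Wang, *Small cap decouplings*, Geom. Funct. Anal. 30 (2020).
- **[GLYZ]** S. Guo, Z. K. Li, P.-L. Yung, P. Zorin-Kranich, *A short proof of $\ell^2$ decoupling for the moment curve*, Amer. J. Math. 143 (2021).
- **[GM]** L. Guth, D. Maldague, *Small cap decoupling for the moment curve in $\mathbb R^3$*, Anal. PDE 17 (2024).
- **[GZ]** S. Guo, P. Zorin-Kranich, *Decoupling for moment manifolds associated to Arkhipov–Chubarikov–Karatsuba systems*, Adv. Math. 360 (2020).
- **[Oh]** C. Oh, *Small cap decoupling inequalities: Bilinear methods*, arXiv, November 2019.
- **[PS]** M. Pramanik, A. Seeger, *$L^p$ regularity of averages over curves and bounds for associated maximal operators*, Amer. J. Math. 129 (2007).
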